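# Sharp curvature pinching for Lagrangian self-shrinkers in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang proved that the Clifford torus is the only closed orientable Lagrangian self-shrinker in $\mathbb C^2$ with $|A|^2\le2$. We prove a sharp extension to $\mathbb C^n$ for every $n\ge 2$. It does not assume orientability, and it requires the curvature bound only at the points farthest from the origin. We also prove a version for mean curvature flows that are not assumed to be self-similar. For embedded self-shrinkers we go past the sharp constant: in $\mathbb C^2$, the bound $|A|^2\le 2+\varepsilon$ already characterizes the Clifford torus.

## 1. Introduction

All manifolds are connected, without boundary, and not necessarily orientable. Throughout, $n\ge2$. An immersion $x:M^n\to\mathbb C^n$ is a *self-shrinker* if $H=-x^\perp$, where $H$ is the trace of the second fundamental form $A$.

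Our model is the embedded Lagrangian self-shrinker
$$L_n=\{\sqrt n\,e^{it}p:\ t\in\mathbb R,\ p\in S^{n-1}\subset\mathbb R^n\},\qquad |A|^2=3-\tfrac2n,\quad |H|^2=n$$
(see [An] and [CL, Example 1.3]). The surface $L_2$ is a unitary image of the Clifford torus $S^1(1)\times S^1(1)$. We call an immersion *standard* if it is a covering of a unitary image of $L_n$.

### Known results

Castro and Lerma [CL] showed that a closed orientable Lagrangian self-shrinker in $\mathbb C^2$ with $|A|^2\le2$ is a torus with $|A|^2\equiv2$. Li and Wang [LW, Theorem 1.2] proved that it is the Clifford torus. They also observed that the immersed Lee–Wang tori prevent any increase of the constant $2$. Complete Lagrangian self-shrinking surfaces were later classified when $|A|$ is constant [CHW] and when $|H|$ is constant [LWX].

The proof in [CL, LW] depends on the Gauss–Bonnet theorem. For $n\ge3$, the results I know that assume an upper bound on $|A|^2$ do not use the Lagrangian condition, and their constants are below $2$. Zhao [Z], improving the closed case of Cao–Li [CaL], showed that a closed self-shrinker with $|A|^2\le1+\frac1{10\pi(n+2)}$ is a round sphere. Castro and Lerma [CL, Corollary A] treated $|A|^2\le\frac{3n-4}{2n-3}$ when $|H|^2-n$ does not change sign.

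Whether the Clifford torus is the only closed *embedded* Lagrangian self-shrinker in $\mathbb C^2$ is, to my knowledge, open. This is known under a reflection symmetry [Le]. The Clifford torus is locally unique [ELS], and it has least area among closed oriented Lagrangian self-shrinkers [LY].

### New results

Put
$$\mathcal P=|A|^2+\frac{n-2}{n^2}|H|^2,\qquad \kappa_n=\frac{4(n-1)}n,\qquad R=\max_M|x|.$$
On $L_n$ we have $\mathcal P\equiv\kappa_n$. For $n=2$, the condition $\mathcal P\le\kappa_n$ is exactly $|A|^2\le2$.

**Theorem 1 (sharp pinching).** *Let $x:M^n\to\mathbb C^n$ be a closed Lagrangian self-shrinker, and let $s=\min\{R^2,n+2\}$. Then $R^2\ge n$, and at every point where $|x|=R$,*
$$\mathcal P\ \ge\ \kappa_n+\frac{(n-1)(n+2)}{n^2}\,\frac{(s-n)^2}{s}.\tag{1}$$
*If $\mathcal P\le\kappa_n$ at all points where $|x|=R$, then $x$ is standard. For $n=2$ it suffices that $|A|^2\le2$ at one such point.*

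Thus $\kappa_n$ is the exact minimum of $\max_M\mathcal P$, and only standard immersions attain it.

**Theorem 2 (past the sharp constant).** *Let $n=2$, or let $n\ge3$ not be of the form $2m^2$ or $4m(m+1)$ with $m$ an integer. This includes $2\le n\le7$. There is $\varepsilon_n>0$ such that every closed embedded Lagrangian self-shrinker in $\mathbb C^n$ with $\mathcal P\le\kappa_n+\varepsilon_n$ is a unitary image of $L_n$.*

*For $n=2$, more generally, for each $\Lambda$ there is $\varepsilon(\Lambda)>0$ such that the same conclusion holds when $|A|^2\le\Lambda$ and $R^2\le2+\varepsilon(\Lambda)$.*

No bound on volume, intrinsic diameter or topology is assumed. The constants come from a compactness argument and are not explicit. The Lee–Wang tori show that embeddedness cannot be dropped when $n=2$.

**Theorem 3 (without self-similarity).** *Let $x_t:M^n\to\mathbb C^n$, $t_0\le t<0$, be a mean curvature flow of closed Lagrangian immersions with $\max|x_t|\to0$ as $t\to0$. If $\mathcal P\le\kappa_n/(2|t|)$ throughout, then $x_t=\sqrt{2|t|}\,y$ for a fixed standard immersion $y$.*

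For $|A|^2$ alone, we determine the optimal constant to within $1/(4n)$.

**Theorem 4.** *Every closed Lagrangian self-shrinker in $\mathbb C^n$ satisfies*
$$\max|A|^2\ \ge\ c_n:=2\sqrt{(n-1)(n+2)}-2(n-1)\ >\ 3-\frac2n-\frac1{4n}.$$
*In particular, $|A|^2\le2$ forces $n=2$ and the Clifford torus. For $n\ge3$ there is $\delta_n>0$ such that any nonstandard example with $|A|^2\le3-\frac2n$ has $n+\delta_n<R^2\le n+1-\frac2n$.*

For instance $c_3=2.324\ldots$, while $L_3$ has $|A|^2=2.333\ldots$. I do not prove that $3-\frac2n$ is the exact optimal constant for $n\ge3$.

Finally, we extend the second result of Li and Wang [LW, Theorem 1.4 and Corollary 1.5] to all dimensions.

**Theorem 5.** *Let $x$ be a closed Lagrangian self-shrinker in $\mathbb C^n$ with $\mathrm{Ric}\ge0$. Up to a unitary map, its lift to the universal cover is a product of immersions of two kinds: coverings of closed self-shrinking plane curves, and Lagrangian self-shrinkers in $\mathbb C^k$ that lie in the sphere $|z|^2=k$. If $x$ is an embedding, then $|x|^2\equiv n$.*

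Extremal points of $|x|$ were already used in [LW], through first derivatives and Simons' identity. The new ingredient in Theorems 1, 3 and 4 is to combine the second derivative test with the symmetry of the cubic form.

## 2. Two lemmas

For a Lagrangian immersion, the tensor $C(X,Y,Z)=\langle A(X,Y),JZ\rangle$ and its covariant derivative are totally symmetric. Define $C_X$ and $V$ by $A(X,Y)=JC_XY$ and $H=JV$. Then $\operatorname{tr}C_X=\langle V,X\rangle$. Also $V=\nabla\theta$, where $\theta\in\mathbb R/\pi\mathbb Z$ is the Lagrangian angle of the unoriented tangent plane.

On a self-shrinker, $x=T-JV$ with $T=\frac12\nabla|x|^2$. Differentiating this identity, and pairing $Jx$ with tangent vectors, gives
$$\nabla_XT=X-C_VX,\qquad \nabla_XV=C_TX,\qquad d\theta=\langle Jx,dx\rangle.\tag2$$
With $\mathcal L=\Delta-\langle T,\nabla\,\cdot\,\rangle$, it follows that
$$\mathcal L|x|^2=2(n-|x|^2).\tag3$$

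**Lemma 6.** *Let $x$ be any Lagrangian immersion, and let $|x|$ have a local maximum $r>0$ at $p$. Put $\eta=-\langle H,x\rangle/r$ at $p$. Then $\eta\ge n/r$, and at $p$*
$$|A|^2\ge F(r,\eta):=\frac{3\eta^2}{n+2}+(n-1)(n+2)\Big(\frac1r-\frac\eta{n+2}\Big)_+^2,$$
$$\mathcal P\ge G(r,\eta):=F(r,\eta)+\frac{n-2}{n^2}\eta^2 .$$

*Proof.* The vector $x(p)$ is normal, so there is an orthonormal tangent basis with $Je_1=-x/r$. The Hessian of $\frac12|x|^2$ at $p$ is $\mathrm{Id}-rC_{e_1}$, and it is nonpositive. Hence $C_{1jj}\ge1/r$ for all $j$, and $\eta=\operatorname{tr}C_{e_1}\ge n/r$.

Let $b\ge1/r$ be the mean of $C_{122},\dots,C_{1nn}$. By symmetry, each of these components occurs three times in $|A|^2$. Therefore
$$|A|^2\ge\big(\eta-(n-1)b\big)^2+3(n-1)b^2=\frac{3\eta^2}{n+2}+(n-1)(n+2)\Big(b-\frac\eta{n+2}\Big)^2 .$$
This is at least $F(r,\eta)$. The second inequality follows from $|H|\ge\eta$. ∎

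For $r^2\le n+2$, expanding gives
$$F(r,r)=r^2-2(n-1)+\frac{(n-1)(n+2)}{r^2},\qquad G(r,r)=\kappa_n+\frac{(n-1)(n+2)}{n^2}\frac{(r^2-n)^2}{r^2}.\tag4$$
For $r^2\ge n+2$, both functions are increasing in $r$, and $F(r,r)\ge3$.

**Lemma 7.** *Let $x$ be a complete Lagrangian immersion with $|x|^2\equiv n$. Then $x$ is standard in each of the following cases:*

1. *$|A|^2\le3-\frac2n$;*
2. *$\mathcal P\le\kappa_n$;*
3. *$n=2$ and $x$ is a self-shrinker.*

*Proof.* The field $e_1=Jx/\sqrt n$ is tangent, and its Euclidean derivative in the direction $X$ is $JX/\sqrt n$. So $e_1$ is parallel and $C_{e_1}=\mathrm{Id}/\sqrt n$. If $C'$ denotes the restriction of $C$ to $e_1^\perp$, then
$$|A|^2=3-\tfrac2n+|C'|^2,\qquad |H|^2\ge n .$$
In cases 1 and 2 this gives $C'=0$. In case 3 we have $V=\sqrt2\,e_1$, so $C_{222}=\langle V,e_2\rangle-C_{112}=0$, and again $C'=0$.

The universal cover splits as $\mathbb R\times N$ with $\partial_t=e_1$, and $x(t,q)=e^{it/\sqrt n}x(0,q)$. For $X,Y$ tangent to $N$ we have $A(X,Y)=-\langle X,Y\rangle x/n$. Hence the Lagrangian subspace $\mathbb Rx\oplus TN$ is constant along $\{0\}\times N$. After a unitary map this subspace is $\mathbb R^n$, so $x(M)\subset L_n$. By completeness, the local isometry $M\to L_n$ is a covering. ∎

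## 3. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** Where $|x|=R$ we have $H=-x$, so $\eta=r=R$ in Lemma 6. That lemma and (4) give $R^2\ge n$ and (1).

If $\mathcal P\le\kappa_n$ at one such point, then (1) forces $R^2=n$. By (3), $\mathcal L|x|^2\ge0$, so $|x|^2\equiv n$ by the maximum principle. Now every point satisfies $|x|=R$, and Lemma 7 applies. ∎

**Proof of Theorem 3.** The function $|x_t|^2+2nt$ solves the heat equation along the flow. Its maximum is therefore nonincreasing. The maximum tends to $0$ as $t\to0$, so it is always nonnegative.

Put $y=x_t/\sqrt{2|t|}$ and $\sigma=-\frac12\log|t|$. Then $\partial_\sigma y=H_y+y$, and $y$ satisfies $\mathcal P\le\kappa_n$. Let $\rho(\sigma)=\max|y|$. We have just shown that $\rho\ge\sqrt n$. Integrating $|\partial_tx|\le\sqrt n\,|A|\le\sqrt{n\kappa_n/(2|t|)}$ up to time $0$ gives $\rho\le\sqrt{n\kappa_n}$.

The function $\rho$ is locally Lipschitz. For almost every $\sigma$, Lemma 6 at a farthest point gives
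$$\rho'=\rho-\eta,\qquad \eta\ge n/\rho,\qquad G(\rho,\eta)\le\kappa_n .$$

The function $G(r,\cdot)$ is strictly increasing on $[n/r,\infty)$. Indeed, $\partial_\eta F$ equals $2\eta-2(n-1)/r$ when $r\eta\le n+2$, and $6\eta/(n+2)$ otherwise. Also $G(r,r)>\kappa_n$ for $r>\sqrt n$, by (4).

Suppose that $\rho(\sigma_0)>\sqrt n$ for some $\sigma_0$, and fix $r_0\in(\sqrt n,\rho(\sigma_0))$. By the last paragraph, $r-\eta$ is positive on the compact set
$$\{(r,\eta):\ r_0\le r\le\sqrt{n\kappa_n},\ \ \eta\ge n/r,\ \ G(r,\eta)\le\kappa_n\}.$$
So it has a positive lower bound there. Hence $\rho$ grows at least linearly after $\sigma_0$, which contradicts its boundedness.

Therefore $\rho\equiv\sqrt n$. The strong maximum principle for $|x_t|^2+2nt$ now gives $|y|^2\equiv n$. By Lemma 7, $y$ is standard at every time. In particular $H_y=-y$, so $\partial_\sigma y=0$. ∎

## 4. Nearly spherical self-shrinkers

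We use the following standard compactness fact. A uniform bound on $|A|$ gives graph charts of uniform size. If $|x|$ is also bounded, elliptic estimates for the self-shrinker equation bound all derivatives of $A$. Hence any pointed sequence of closed Lagrangian self-shrinkers with these bounds subconverges smoothly, on intrinsic balls, to a complete Lagrangian self-shrinker. No volume bound is needed, and the limit may be noncompact.

**Lemma 8.** *Let $x_k:M_k\to\mathbb C^n$ be closed Lagrangian self-shrinkers with $|A|$ uniformly bounded and $R_k^2\to n$. If $n\ge3$, assume also that $\limsup_k\max\mathcal P\le\kappa_n$, or that $|A|^2\le3-\frac2n$ for all $k$. Then, for any base points $p_k\in M_k$, every pointed limit is standard.*

*Proof.* Put $\epsilon_k=R_k^2-n$ and $w_k=R_k^2-|x_k|^2$. By (3),
$$w_k\ge0,\qquad\min w_k=0,\qquad(\mathcal L+2)w_k=2\epsilon_k .$$

Suppose first that $w_k(p_k)\to0$. The limit function $w\ge0$ has a zero and satisfies $\mathcal Lw=-2w\le0$. Thus $w\equiv0$ by the strong maximum principle, and the limit is standard by Lemma 7.

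It remains to show that $\max w_k\to0$. Otherwise, pass to a subsequence on which $\max w_k$ has a positive lower bound. Then $\epsilon_k>0$, since $\epsilon_k=0$ forces $w_k\equiv0$. By connectedness, for large $k$ there are points $q_k$ with $w_k(q_k)=\sqrt{\epsilon_k}$. By the previous paragraph, any limit based at $q_k$ is standard.

The functions $v_k=w_k/\sqrt{\epsilon_k}$ are nonnegative and satisfy
$$v_k(q_k)=1,\qquad(\mathcal L+2)v_k=2\sqrt{\epsilon_k}.$$
By the Harnack inequality and Schauder estimates, they subconverge to a nonzero function $v\ge0$ with $\Delta v=-2v$.

The universal cover of the limit is $\mathbb R^2$ if $n=2$, and $\mathbb R\times S^{n-1}(\sqrt n)$ if $n\ge3$. On these spaces every nonnegative superharmonic function is constant. This contradicts $\Delta v=-2v$ and $v\not\equiv0$. ∎

**Proof of Theorem 4.** Let $m=\sqrt{(n-1)(n+2)}$. Then $n\le m<n+\frac12$, and $m>n$ when $n\ge3$. Thus $2\le c_n<3$, with $c_n>2$ for $n\ge3$.

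Lemma 6, (4) and the arithmetic–geometric mean inequality give $\max|A|^2\ge F(R,R)\ge c_n$. Moreover
$$3-\frac2n-c_n=\frac{(m-n)^2}n<\frac1{4n}.$$
If $|A|^2\le3-\frac2n$, then $R^2<n+2$, and (4) gives $R^2+m^2/R^2\le n+m^2/n$. Hence $R^2\le m^2/n=n+1-\frac2n$.

Now let $n\ge3$, and suppose there are nonstandard examples $x_k$ with $|A|^2\le3-\frac2n$ and $R_k^2\to n$. Where $V\ne0$, put
$$e_1=V/|V|,\qquad u=\tfrac12|x|^2,\qquad\alpha=\nabla^2u(e_1,e_1),\qquad\beta=\Delta u-\alpha .$$
By (2), we have $|V|C_{111}=1-\alpha$, $\ |V|\sum_{j\ge2}C_{1jj}=n-1-\beta$, and $|V|^2=n-\alpha-\beta$. Therefore
$$\Big(3-\frac2n\Big)(n-\alpha-\beta)\ge|V|^2|A|^2\ge(1-\alpha)^2+\frac{3(n-1-\beta)^2}{n-1}\ge3n-2-2\alpha-6\beta .$$
Equivalently,
$$4\beta\ge\big(1-\tfrac2n\big)\Delta u.\tag5$$

The function $|x_k|^2-n$ is not identically zero, by Lemma 7. Divide it by its supremum norm, and choose a base point where that norm is attained. By Lemma 8 and (3), a subsequence yields a nonzero solution of $\Delta v+2v=0$ on $\mathbb R\times S$, where $S=S^{n-1}(\sqrt n)$.

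In the limit, $V/|V|$ is the unit field along $\mathbb R$. Since (5) is linear in $\nabla^2u$, it gives
$$\Delta_Sv+\mu v\ge0,\qquad\mu=\frac{n-2}{2n}.$$
So the mean $\bar v$ of $v$ over $S$ is nonnegative. It also solves $\bar v''+2\bar v=0$ on $\mathbb R$, and hence vanishes. Thus the nonnegative function $\Delta_Sv+\mu v$ has mean zero on every sphere, so it vanishes too.

But $0<\mu<\frac{n-1}n$, and $\frac{n-1}n$ is the first nonzero eigenvalue of $S$. Hence $v=0$, a contradiction. ∎

## 5. Proof of Theorem 2

Suppose that either assertion fails. Then there are nonstandard closed embedded Lagrangian self-shrinkers $x_k:M_k\to\mathbb C^n$ satisfying the hypotheses of Lemma 8. For the first assertion, $R_k^2\to n$ follows from (1). Pass to a subsequence with a pointed limit. This limit is a covering of a unitary image of $L_n$.

### Step 1. The limit covering has one sheet

We adapt the classical observation, due to Weinstein, that intersections of nearby Lagrangians are critical points of a generating function.

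Let $\ell=\pi\sqrt{2n}$. The surface $L_2$ is the square torus of side $\ell$. For $n\ge3$, $L_n$ is the quotient of $\mathbb R\times S^{n-1}(\sqrt n)$ by $(t,p)\mapsto(t+\pi\sqrt n,-p)$. Consequently, in any covering of $L_n$, two distinct points of one fibre are at distance either $\ell$ or at least $\sqrt2\,\ell$. The distance $\ell$ occurs whenever the covering is nontrivial, because loops of length $\ell$ generate $\pi_1(L_n)$.

Fix $\delta>0$ smaller than the radius of a tubular neighbourhood of $L_n$. For $p,q\in M_k$, write $z=x_k(q)-x_k(p)$, and define the compact set
$$N_k=\{(p,q):\ 0.9\,\ell\le\operatorname{dist}_{M_k}(p,q)\le1.1\,\ell,\quad|z|\le\delta,\quad z\perp T_pM_k\}.$$

Apply Lemma 8 at $p_k$ for an arbitrary sequence $(p_k,q_k)\in N_k$. By the choice of $\delta$, every limit pair lies in one fibre of the limit covering. Hence, uniformly on $N_k$,
$$\operatorname{dist}(p,q)\to\ell,\qquad z\to0,\qquad\angle(T_pM_k,T_qM_k)\to0.\tag6$$

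For large $k$, the inequalities defining $N_k$ are therefore strict on $N_k$. Also, the equation $z\perp T_pM_k$ is nondegenerate in $q$. So $N_k$ is a compact manifold without boundary, possibly empty or disconnected, and it is locally a graph over $p$.

Regard tangent vectors of $M_k$ as vectors in $\mathbb C^n$. Differentiating the equation $z\perp T_pM_k$ shows that each $(X,Y)\in T_{(p,q)}N_k$ satisfies
$$\langle Y-X,Z\rangle+\langle z,A(X,Z)\rangle=0\qquad\text{for all }Z\in T_pM_k .$$
Together with (6), this gives $|Y-X|\le o(1)|X|$, uniformly on $N_k$.

Suppose the limit covering is nontrivial. Then it has two points of one fibre at distance $\ell$. The implicit function theorem near this pair shows that $N_k\neq\emptyset$ for large $k$.

By (6), $\theta(q)-\theta(p)$ has a unique small real representative on $N_k$, and this representative is smooth. Define
$$\Phi(p,q)=\theta(q)-\theta(p)-\langle Jx_k(p),x_k(q)\rangle .$$
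The last identity of (2) gives
$$d\Phi(X,Y)=\langle Jz,X+Y\rangle .$$
At a maximum of $\Phi$ on $N_k$, take $X=Jz$, which is tangent at $p$ because $z$ is normal. We get $0=(2+o(1))|z|^2$. So $x_k(p)=x_k(q)$ with $p\ne q$, contradicting embeddedness.

The limit is therefore one-sheeted, and in particular compact. After a unitary map, $M_k$ is for large $k$ the normal graph over $L_n$ of a field $JW_k$, with $W_k\to0$ smoothly.

### Step 2. The case $n=2$

We use the local uniqueness theorem of Evans, Lotay and Schulze [ELS]: *a closed embedded self-shrinker in $\mathbb R^4$ that is sufficiently $C^{2,\alpha}$-close to the Clifford torus is a rotation of it.*

It gives $|x_k|^2\equiv2$ for large $k$. By Lemma 7, $x_k$ is standard, a contradiction.

### Step 3. The case $n\ge3$

Let $\mathcal K$ be the space of normal parts, along $L_n$, of the Killing fields in $\mathfrak u(n)$. By the implicit function theorem, we may apply unitary maps tending to the identity so that $JW_k\perp\mathcal K$ in $L^2$. We have $W_k\ne0$, since $x_k$ is not standard.

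The self-shrinker equation for a normal graph is a quasilinear elliptic system. Schauder estimates therefore give $\|W_k\|_{C^{2,\alpha}}\le c\|W_k\|_{C^0}$ for large $k$. So $W_k/\|W_k\|_{C^0}$ subconverges in $C^2$ to a smooth field $W\ne0$ with $JW\perp\mathcal K$.

Under the variation $JW$, the angle $\theta$ has first variation $\operatorname{div}W$. Since $\langle x,W\rangle=0$ on $L_n$, the form $\langle Jx,dx\rangle$ has first variation
$$-\langle W,dx\rangle+\langle x,dW\rangle=-2\langle W,dx\rangle .$$
The last identity of (2) holds on every $M_k$, so $\nabla\operatorname{div}W=-2W$. Thus $W=\nabla f$, where $f=-\frac12\operatorname{div}W$ satisfies $\Delta f+2f=0$.

The metric of $L_n$ is $n(dt^2+g_{S^{n-1}})$. Its eigenspaces are spanned by the functions $e^{ijt}Y_\nu(p)$, where $Y_\nu$ is a spherical harmonic of degree $\nu$ and $j\equiv\nu\pmod2$. The eigenvalue equals $2$ exactly when
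$$j^2+\nu(\nu+n-2)=2n .$$
The case $\nu=0$ requires $n=2m^2$, and the case $\nu=1$ requires $n=4m(m+1)$. Both are excluded by hypothesis. The case $\nu\ge3$ is impossible.

Hence $\nu=2$ and $j=0$. So $f$ is the restriction of $\frac12\langle Bx,x\rangle$ for a real symmetric matrix $B$. Then $JW$ is the normal part of the Killing field $iBx$, so $JW\in\mathcal K$. This contradicts $0\ne JW\perp\mathcal K$. ∎

## 6. Proof of Theorem 5

By the Gauss equation, the curvature endomorphism of a pair $X,Y$ is $[C_X,C_Y]$, and
$$\mathrm{Ric}(X,X)=\langle C_VX,X\rangle-|C_X|^2 .$$
Hence $C_V\ge0$. We also use that self-shrinkers are real analytic, being minimal for an analytic metric.

**Reduction.** Call a complex subspace $\mathbb E\subset\mathbb C^n$ *splitting* if the orthogonal projection $\Pi$ onto it preserves every tangent space of $M$. Differentiating shows that $\Pi|_{TM}$ is then parallel and commutes with every $C_X$. So the universal cover and the immersion split as a product of Lagrangian self-shrinkers in $\mathbb E$ and $\mathbb E^\perp$.

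Decompose $\mathbb C^n$ orthogonally into minimal nonzero splitting subspaces. A one-dimensional factor is a self-shrinking curve with compact image. It is closed, because bounded nonclosed solutions are dense in an annulus (see [AL]). It remains to show that $|\Pi x|^2\equiv k$ when $\mathbb E$ is minimal and has dimension $k\ge2$. We will use
$$\Delta|\Pi x|^2=2k-2|\Pi V|^2.\tag7$$

**A parallel field.** We follow Smoczyk's argument for the Maslov class (see [CL, Theorem 2.1]). By (2), the one-form dual to $\Pi V$ is closed, and $\operatorname{div}\Pi V=\langle\Pi V,T\rangle$. If $\Pi V=\nabla f$, then $\mathcal Lf=0$, so $\Pi V=0$. This contradicts (7).

So the harmonic representative $e'$ of $\Pi V$ is nonzero. It is parallel by Bochner's theorem, and $\int\langle e',\Pi V\rangle=\int|e'|^2>0$. Put $e=\Pi e'$ and $B=C_e$. Then $B=\Pi B$ and $\operatorname{tr}B\not\equiv0$. Since $e$ is parallel, $B$ is a Codazzi tensor, and by the Gauss equation it commutes with every $C_X$.

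**A parallel eigenbundle.** This step generalizes the computation in [LW, Proposition 5.3]. On some connected open set $O$, the tensor $B$ has a nonzero eigenvalue $\lambda$ of constant multiplicity $d$. Let $E\subset\Pi(TM)$ be its eigenbundle. Below, $X,Y$ are sections of $E$, and $W,W'$ are sections of $E^\perp\subset TM$.

The commutation gives $C(X,W,\cdot)=0$. Let $\xi$ be the $E$-component of $e/\lambda$, so that $C_\xi X=X$.

The Codazzi equation for $B$ gives $\langle(\lambda-B)\nabla_XY,W\rangle=W(\lambda)\langle X,Y\rangle$. Hence there is a section $N$ of $E^\perp$ such that
$$\langle\nabla_XY,W\rangle=\langle X,Y\rangle\langle N,W\rangle.\tag8$$
The identity $(\nabla_XC)(\xi,W,W')=(\nabla_WC)(W',X,\xi)$ then reads
$$\langle\nabla_WW',X\rangle=\langle X,\xi\rangle\,C(N,W,W').\tag9$$

By (2), $\langle\nabla_WV,\xi\rangle=C(T,W,\xi)=0$. Take orthonormal frames $e_i$ of $E$ and $e_a$ of $E^\perp$. Using the symmetry of $\nabla C$, then (8) and (9), we get
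$$\begin{aligned}0&=\sum_i(\nabla_\xi C)(W,e_i,e_i)+\sum_a(\nabla_WC)(\xi,e_a,e_a)\\&=-\sum_iC(\nabla_\xi W,e_i,e_i)-\sum_aC(\nabla_W\xi,e_a,e_a)\\&=d\,\langle N,W\rangle+|\xi|^2\langle C_VN,W\rangle .\end{aligned}$$
Taking $W=N$ and using $C_V\ge0$ gives $N=0$. By (8) and (9), $E$ is parallel on $O$.

**Conclusion.** Every $C_Z$ preserves $E$, so $E\oplus JE$ is a constant complex subspace on $O$. By analyticity it is splitting, and by minimality it equals $\mathbb E$. Thus $B=\lambda\Pi$ on $O$.

Since $k\ge2$, the Codazzi equation makes $\lambda$ constant on $O$. Hence $\langle V,e\rangle=k\lambda$ is constant there, and by (2)
$$0=\nabla\langle V,e\rangle=BT=\lambda\,\Pi T .$$
So $|\Pi x|^2$ is constant on $O$, and on all of $M$ by analyticity. Since $|\Pi x|=|\Pi V|$, equation (7) shows that the constant is $k$.

Finally, a noncircular closed self-shrinking curve has a self-intersection [AL], which is transverse by uniqueness for the ODE. A product with such a factor has two different tangent planes at one point of its image. So if $x$ is an embedding, all curve factors are unit circles, and $|x|^2\equiv n$. ∎
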